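\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}

\title[A short proof for squarefree numbers in progressions]
{A short proof of the equidistribution of squarefree numbers
to large prime moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nunes's theorem that the squarefree numbers have
exponent of distribution at least $13/19$ to prime moduli. The argument
yields the larger exponent $12/17$. It counts pairs of nearby solutions of
$mn^2\equiv a \pmod q$, using the divisor bound, Cauchy's inequality and the
one-variable Weil bound once each.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

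\subsection{Squarefree numbers in arithmetic progressions}
Write $\mu$ for the M\"obius function, so that $\mu^2$ is the indicator
function of the squarefree numbers. For coprime integers $a$ and $q$, their
distribution in the class $a$ modulo $q$ is measured by
$$
E(X,q,a):=\sum_{\substack{n\leq X\\ n\equiv a\ (\mathrm{mod}\ q)}}\mu^2(n)
-\frac{1}{\varphi(q)}\sum_{\substack{n\leq X\\ (n,q)=1}}\mu^2(n).
$$
One wants this to be of smaller order than $X/q$ for $q$ as large as
possible. The estimates of Prachar \cite{Prachar} and Hooley \cite{Hooley}
achieve this for $q\leq X^{2/3-\epsilon}$. Nunes \cite[Theorem 1.1]{Nunes1}
passed the exponent $2/3$ by proving that, for all $\epsilon,A>0$,
\begin{equation}\label{nunes}
E(X,q,a)\ll_{\epsilon,A}\frac{X}{q(\log X)^A}
\qquad\text{for primes } q\leq X^{13/19-\epsilon}.
\end{equation}
In a second paper \cite{Nunes2} he reached $25/36$, for all squarefree
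moduli. Mangerel \cite{Mangerel} has gone beyond $3/4$ for smooth squarefree
moduli, but $25/36$ is the largest exponent we know of in the literature that
holds for all primes.

We give a direct proof of the following statement.

\begin{thm}\label{main}
Let $\epsilon>0$. For every prime $q$, every integer $a$ coprime to $q$ and
every real $X\geq q$, we have
\begin{equation}\label{error}
E(X,q,a)\ll_\epsilon X^{\epsilon}\left(X^{1/4}q^{1/16}+X^{1/2}q^{-3/8}\right).
\end{equation}
In particular, if $q\leq X^{12/17-\epsilon}$, then
\begin{equation}\label{level}
E(X,q,a)\ll_\epsilon \frac{X^{1-\epsilon/2}}{q}.
\end{equation}
\end{thm}

Since $13/19<25/36<12/17$, this contains \eqref{nunes} in full, as well as
the prime case of \cite[Theorem 1.1]{Nunes2}.

\subsection{Solutions of a congruence}
The difficulty comes from the members of the progression that have a large
square factor. For real $N\geq1$, let $R=R(X,N;q,a)$ be the number of pairs of
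positive integers $(m,n)$ such that
\begin{equation}\label{sol}
mn^2\equiv a \pmod q,\qquad mn^2\leq X,\qquad n>N.
\end{equation}
Theorem \ref{main} follows quickly from the next estimate.

\begin{thm}\label{count}
Let $\epsilon>0$. Let $q$ be a prime, let $a$ be coprime to $q$, and suppose
that $X\geq q$ and $X/N^2\leq q^{3/4}$. Then
$$
R(X,N;q,a)\ll_\epsilon X^{\epsilon}\left(N+N^{1/2}q^{1/4}\right).
$$
\end{thm}

When $q$ is near $X^{2/3}$, the critical solutions have $m$ and $n$ near
$q^{1/2}$, and a direct appeal to the Weil bound does no better than the
trivial count. In \cite{Nunes1} this range is treated by Poisson summation and
a bound for bilinear sums of Kloosterman-like sums. That bound needs
square-root cancellation in two-dimensional exponential sums, hence Deligne's
work, together with an irreducibility analysis of a family of curves. The
simplest earlier proof known to us is the one in \cite{Nunes2}. It
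interpolates between two cases of a theorem of Pierce
\cite[Theorem 4]{Pierce}, which extends work of Heath-Brown \cite{HB}. The
saving there comes from Pierce's theorem, whose proof is a mean value argument
in the style of Burgess \cite{Burgess}, built on top of the Weil bound.

We need none of these intermediate results. If \eqref{sol} has many solutions,
then many pairs of them, $(m,n)$ and $(m',n+h)$, have $h$ small. For each such
pair the point $(mh^2,m'h^2)$ lies on a curve modulo $q$ which \emph{does not
depend on $h$}, and this point nearly determines the pair. It is therefore
enough to count the points of a single curve in a square of side $q^{3/4}$,
and this square is large enough for the Weil bound to apply.

Several features of the argument have precedents. Comparing nearby values of
$n$ is familiar from the work of Roth \cite{Roth} and of Filaseta and Trifonov
\cite{FT} on gaps between squarefree numbers, and is used for congruences in
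\cite{CCGHSZ}. Absorbing the square of a shift into $m$, at the cost of a
divisor function, belongs to the ``shift by $ab$'' method (see \cite{FM}),
which is applied to the dual sums in \cite[Section 3]{Nunes1}. Here we apply
this device to the actual difference between two solutions, which removes the
need for an auxiliary average and a higher moment.

We write $e_q(x)=e^{2\pi ix/q}$, and $\bar x$ for the inverse of $x$ modulo
$q$. Apart from the divisor bound $d(u)\ll_\epsilon u^\epsilon$, the only
result we quote is the following case of the Weil bound (\cite{Weil}; see
\cite[Theorem 2]{MM} for general rational functions). If $q$ is an odd prime
and $f(T)=\sum_{j=-2}^{2}b_jT^j$ is a non-constant Laurent polynomial over
$\F_q$, then
\begin{equation}\label{weil}
\Big|\sum_{w\in\F_q^\times}e_q(f(w))\Big|\leq 4q^{1/2}.
\end{equation}

\section*{Structure of the article}

Section \ref{algebra} sends pairs of nearby solutions to points of a fixed
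curve. Section \ref{sums} counts these points and deduces Theorem \ref{count}.
The hypotheses of that theorem are in force in both sections. Section
\ref{final} contains the standard passage from there to Theorem \ref{main}.

\section{An algebraic observation}\label{algebra}

By a \emph{solution} we mean a pair of positive integers satisfying
\eqref{sol}. Every solution has $q\nmid n$, $n\leq X^{1/2}$ and $m<X/N^2<q$.
As $m\equiv a\bar n^2 \pmod q$, a solution is determined by its coordinate
$n$. Two solutions $(m,n)$ and $(m',n')$ form a \emph{close pair} if
$$
n<n'\leq (1+1/N)\,n.
$$
Let $P$ be the number of close pairs. Let $\cI\subset\F_q^\times$ consist of
the classes of the integers $u$ with $1\leq u\leq q^{3/4}$, and put
$$
\cW:=\left\{w\in\F_q^\times:\ a(w-1)^2\in\cI
\ \text{ and }\ a(1-\bar w)^2\in\cI\right\}.
$$

\begin{lem}\label{pairs}
For every $\epsilon>0$ we have
$P\ll_\epsilon q^{\epsilon}\left(1+X^{1/2}/q\right)|\cW|$.
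\end{lem}

\begin{proof}
Given a close pair, put $h=n'-n$ and $w=n'\bar n\in\F_q^\times$. Then
\begin{equation}\label{linear}
(w-1)\,n\equiv h\equiv(1-\bar w)\,n' \pmod q.
\end{equation}
Squaring, and using $mn^2\equiv m'n'^2\equiv a$, we get
\begin{equation}\label{key}
a(w-1)^2\equiv mh^2,\qquad a(1-\bar w)^2\equiv m'h^2 \pmod q.
\end{equation}
Since $1\leq h\leq n/N\leq n'/N$, both $mh^2$ and $m'h^2$ are positive integers
not exceeding $X/N^2\leq q^{3/4}$. Hence $w\in\cW$.

Now fix $w\in\cW$, and count the close pairs that lead to it. The integer
$u=mh^2$ lies in $[1,q)$, so it is determined by \eqref{key}. This leaves at
most $d(u)\ll_\epsilon q^\epsilon$ choices for $h$. We have $w\neq1$ because
$0\notin\cI$, so for each $h$ the congruence \eqref{linear} determines $n$
modulo $q$. This leaves at most $1+X^{1/2}/q$ choices for $n$. Finally, $n$
and $n'=n+h$ determine the two solutions.
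\end{proof}

\section{Bounds for the number of solutions}\label{sums}

\subsection{Reduction to a one-dimensional exponential sum}
The size of $\cW$ is estimated by the usual completion method.

\begin{lem}\label{curve}
We have $|\cW|\ll q^{1/2}(\log q)^2$.
\end{lem}

\begin{proof}
We may assume that $q$ is odd. The indicator function of $\cI$ has the Fourier
expansion
$$
\mathbf 1_{\cI}(x)=\sum_{|k|<q/2}c_k\,e_q(kx),
\qquad c_k=\frac1q\sum_{1\leq u\leq q^{3/4}}e_q(-ku).
$$
Here $0\leq c_0\leq q^{-1/4}$, and summing the geometric series gives
$|c_k|\leq 1/(2|k|)$ for $k\neq0$. In particular $\sum_k|c_k|\ll\log q$. By
the definition of $\cW$,
$$
|\cW|=\sum_{|k|,|\ell|<q/2}c_kc_\ell
\sum_{w\in\F_q^\times}e_q\left(ak(w-1)^2+a\ell(1-\bar w)^2\right).
$$
The term $k=\ell=0$ equals $c_0^2(q-1)\leq q^{1/2}$. In every other term the
phase is a non-constant Laurent polynomial in $w$, since the coefficients of
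$w^2$ and $w^{-2}$ are $ak$ and $a\ell$. By \eqref{weil}, these terms
contribute at most $4q^{1/2}\left(\sum_k|c_k|\right)^2\ll q^{1/2}(\log q)^2$.
\end{proof}

\subsection{Proof of Theorem \ref{count}}
We have $q\leq X$ and $X^{1/2}q^{-1/2}\leq N$, so Lemmas \ref{pairs} and
\ref{curve} give
\begin{equation}\label{Pbound}
P\ll_\epsilon X^{\epsilon}\left(q^{1/2}+N\right).
\end{equation}
Cover $[1,X^{1/2}]$ by the disjoint intervals
$$
\left[(1+1/N)^j,\,(1+1/N)^{j+1}\right),\qquad 0\leq j<J.
$$
Since $\log(1+1/N)\geq 1/(2N)$, we can take $J\ll N\log X$. Let $R_j$ be the
number of solutions whose coordinate $n$ lies in the $j$th interval. Two
distinct solutions in the same interval have different values of $n$, and so
form a close pair when suitably ordered. Thus $\sum_jR_j(R_j-1)\leq 2P$, and
Cauchy's inequality gives
$$
R^2\leq J\sum_{j}R_j^2\leq J(R+2P).
$$
By \eqref{Pbound}, it follows that
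$$
R\ll J+(JP)^{1/2}\ll_\epsilon X^{\epsilon}\left(N+N^{1/2}q^{1/4}\right),
$$
as claimed. \qed

\section{Proof of Theorem \ref{main}}\label{final}

We begin as in \cite[Section 4]{Nunes1}. Inserting
$\mu^2(r)=\sum_{mn^2=r}\mu(n)$ into the definition of $E(X,q,a)$, we find
$$
E(X,q,a)=\sum_{\substack{n\leq X^{1/2}\\ q\nmid n}}\mu(n)(A_n-B_n),
$$
where
\begin{align*}
A_n&=\#\{1\leq m\leq X/n^2:\ m\equiv a\bar n^2\ (\mathrm{mod}\ q)\},\\
B_n&=\frac{1}{q-1}\,\#\{1\leq m\leq X/n^2:\ q\nmid m\}.
\end{align*}
Take $N=X^{1/2}q^{-3/8}$, so that $N\geq1$ and $X/N^2=q^{3/4}$. Both $A_n$ and
$B_n$ equal $X/(qn^2)+O(1)$, so the terms with $n\leq N$ contribute $O(N)$.
Over the remaining $n$, the sum of the $A_n$ is $R(X,N;q,a)$, and the sum of
the $B_n$ is at most
$$
\frac{X}{q-1}\sum_{n>N}\frac1{n^2}\ll\frac{X}{qN}\leq N.
$$
Theorem \ref{count} therefore gives
$$
E(X,q,a)\ll_\epsilon X^\epsilon\left(N+N^{1/2}q^{1/4}\right)
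=X^\epsilon\left(X^{1/2}q^{-3/8}+X^{1/4}q^{1/16}\right),
$$
which is \eqref{error}.

Finally, if $q\leq X^{12/17-\epsilon}$, then
$$
\frac qX\left(X^{1/4}q^{1/16}+X^{1/2}q^{-3/8}\right)
=\left(\frac{q}{X^{12/17}}\right)^{17/16}+\left(\frac{q}{X^{4/5}}\right)^{5/8}
\leq 2X^{-5\epsilon/8}.
$$
Applying \eqref{error} with $\epsilon/8$ in place of $\epsilon$ yields
\eqref{level}. \qed

\begin{thebibliography}{99}

\bibitem{Burgess}
D.~A. Burgess, \emph{On character sums and primitive roots},
Proc. London Math. Soc. (3) \textbf{12} (1962), 179--192.

\bibitem{CCGHSZ}
M.-C. Chang, J.~Cilleruelo, M.~Z. Garaev, J.~Hern\'andez, I.~E. Shparlinski
and A.~Zumalac\'arregui, \emph{Points on curves in small boxes and
applications}, Michigan Math. J. \textbf{63} (2014), 503--534.

\bibitem{FT}
M.~Filaseta and O.~Trifonov, \emph{On gaps between squarefree numbers II},
J. London Math. Soc. (2) \textbf{45} (1992), 215--221.

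\bibitem{FM}
\'E.~Fouvry and Ph.~Michel, \emph{Sur certaines sommes d'exponentielles sur
les nombres premiers}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{31} (1998),
93--130.

\bibitem{HB}
D.~R. Heath-Brown, \emph{The least square-free number in an arithmetic
progression}, J. Reine Angew. Math. \textbf{332} (1982), 204--220.

\bibitem{Hooley}
C.~Hooley, \emph{A note on square-free numbers in arithmetic progressions},
Bull. London Math. Soc. \textbf{7} (1975), 133--138.

\bibitem{Mangerel}
A.~P. Mangerel, \emph{Squarefree integers in arithmetic progressions to smooth
moduli}, Forum Math. Sigma \textbf{9} (2021), e72.

\bibitem{MM}
C.~J. Moreno and O.~Moreno, \emph{Exponential sums and Goppa codes: I},
Proc. Amer. Math. Soc. \textbf{111} (1991), 523--531.

\bibitem{Nunes1}
R.~M. Nunes, \emph{Squarefree numbers in large arithmetic progressions},
arXiv:1602.00311 (2016).

\bibitem{Nunes2}
R.~M. Nunes, \emph{A note on the least squarefree number in an arithmetic
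progression}, arXiv:1605.03347 (2016). See also \emph{On the least squarefree
number in an arithmetic progression}, Mathematika \textbf{63} (2017), 483--498.

\bibitem{Pierce}
L.~B. Pierce, \emph{The $3$-part of class numbers of quadratic fields},
J. London Math. Soc. (2) \textbf{71} (2005), 579--598.

\bibitem{Prachar}
K.~Prachar, \emph{\"Uber die kleinste quadratfreie Zahl einer arithmetischen
Reihe}, Monatsh. Math. \textbf{62} (1958), 173--176.

\bibitem{Roth}
K.~F. Roth, \emph{On the gaps between squarefree numbers},
J. London Math. Soc. \textbf{26} (1951), 263--268.

\bibitem{Weil}
A.~Weil, \emph{On some exponential sums},
Proc. Nat. Acad. Sci. U.S.A. \textbf{34} (1948), 204--207.

\end{thebibliography}

\end{document}
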